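# A short proof that the stress tensor generates relative Cauchy evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Fredenhagen and Verch showed that the metric derivative of the relative Cauchy evolution of the Klein–Gordon field is the commutator with the renormalized stress tensor, in every quasifree Hadamard representation. We give a short, complete proof. Splitting a Weyl operator into two equal halves expresses both sides through a single classical solution. Their equality is then the polarized definition of the classical stress tensor. The proof covers every curvature coupling and includes the existence of the derivative.

## 1. Introduction

The paper [BFV] introduces locally covariant quantum field theory and the relative Cauchy evolution $\beta_g$. Its main theorem, Theorem 4.3, identifies the derivative of $\beta_g$ for the Klein–Gordon field:

$$
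\frac{\delta}{\delta g_{\mu\nu}(x)}\,\pi\big(\beta_g \mathsf W(\varphi)\big)=-\frac i2\,\big[T^{\mu\nu}(x),\pi(\mathsf W(\varphi))\big]. \tag{1}
$$

Here $\mathsf W(\varphi)$ is a Weyl generator and $\pi$ is the GNS representation of a quasifree Hadamard state. Both sides are quadratic forms.

### Previous results

The proof in [BFV] writes the classical evolution with two cutoff functions and differentiates the perturbed Green operators. It then applies a differentiation formula for Weyl operators [FV03, App. A.2], and matches the two sides term by term in special coordinates. It is written out for minimal coupling. Benini gives a detailed account in [Be, Thm. 3.2.4].

Fewster and Verch observed that [BFV] does not prove that the derivative exists. They used energy estimates to prove that the classical, minimally coupled evolution is differentiable in the weak symplectic topology [FV12, App. B]. Ferguson treated nonminimal coupling [Fe].

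The shortest derivation I know is in [FV15]. It concerns smeared fields, uses a cutoff and the perturbed Green operators, and differentiates "in any topology for which the derivative exists". To reach (1) from it one must add a differentiability theorem, the differentiation formula for Weyl operators, and the regularity of their matrix elements.

There are also stronger results in other settings. Strohmaier constructs smooth unitary implementers for pure quasifree Hadamard states, using parameter-dependent Fourier integral operators [St25]; see also [St26]. In the algebraic framework of [BDFR], the evolution is implemented by scattering matrices.

### What is new

The contribution is a simpler proof of (1), with three main changes.

1. **Both sides reduce to one classical solution.** With $U=\pi(\mathsf W(\varphi/2))$, they are expressed through $u(x)=\langle\theta',U\Phi(x)U\theta\rangle$. The term-by-term comparison disappears: neither the stress tensor nor the variation of the field operator is ever written out.
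2. **One Gaussian formula supplies the quantum analysis.** It gives both the smoothness of matrix elements and their derivative in the metric. The operator differentiation formula is replaced by the finite-dimensional chain rule.
3. **No perturbed Green operator appears in the proof.** Two background equations replace the cutoff calculation. The only estimate needed is that perturbed solutions converge to the unperturbed one, and we prove it.

The tools are classical. The two background equations are those of Yang and Feldman [YF], and the estimate is the usual weighted energy inequality. The link between variations of the action and commutators goes back to Peierls [Pe]; for its role here, compare [FV12, §3] and [Sa]. The commutator of a point-split square with a Weyl operator appears in [FV03, (A.15)].

## 2. Setting and statement

### The field

Let $(M,g)$ be globally hyperbolic, of signature $(+,-,\dots,-)$, with volume element $d\mu$. Let

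$$K=\Box_g+m^2+\xi R_g ,\qquad m^2,\xi\in\mathbb R .$$

Test functions are real. Integrals are over $M$ and against $d\mu$ unless indicated. We use two standard facts.

**(A)** There are unique Green operators $G^\pm:C_0^\infty(M)\to C^\infty(M)$ with $KG^\pm f=f=G^\pm Kf$ and $\operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f)$. A smooth solution of $Kv=0$ that vanishes near a Cauchy surface vanishes everywhere [BGP, Ch. 3].

**(B)** There is a smooth surjection $t:M\to\mathbb R$, increasing to the future, with timelike gradient and with Cauchy surfaces as level sets [BS]. For compact $L$, the sets $J^-(L)\cap\{t\ge a\}$ are compact [BGP, A.5.4].

Put $E=G^+-G^-$, $\mathcal R=EC_0^\infty(M)$ and $\sigma(Ef,\psi)=\int f\psi$. The Weyl algebra is generated by unitaries $\mathsf W(\psi)$, $\psi\in\mathcal R$, with

$$\mathsf W(\psi)\mathsf W(\psi')=e^{-i\sigma(\psi,\psi')/2}\,\mathsf W(\psi+\psi').$$

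Let $(\pi,\mathcal H,\Omega)$ be the GNS triple of a quasifree Hadamard state, pure or mixed. Write $W=\pi\circ\mathsf W$. Define the field by $W(rEf)=e^{ir\Phi(f)}$, and set $w(f,f')=\langle\Omega,\Phi(f)\Phi(f')\Omega\rangle$. Quasifree means

$$\langle\Omega,W(Ef)\Omega\rangle=e^{-w(f,f)/2}.$$

The proof uses only the following consequence of the Hadamard condition.

**(C)** $w$ is a distribution on $M\times M$, and $w(f,\cdot)$ and $w(\cdot,f)$ are smooth for each test function $f$.

Indeed, both covectors of each element of $\mathrm{WF}(w)$ are nonzero [Ra], and a kernel with this property maps test functions to smooth functions [Hö, Thm. 8.2.12].

As in [BFV], the form domain $\mathcal V$ consists of all polynomials in the operators $W(\psi)$ and $\Phi(f)$ applied to $\Omega$. These vectors are well defined: they are linear combinations of values and derivatives of the maps $r\mapsto W(\sum r_k\psi_k)\Omega$, which are smooth because their inner products are Gaussian.

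### Relative Cauchy evolution

Let $g_s$, $0\le s\le1$, be a smooth family of globally hyperbolic metrics with $g_0=g$ and $g_s=g$ outside a compact set $L$. Thus $g_s-g$ is a smooth curve in the space of compactly supported tensors. Write $K_s$ and $d\mu_s$ for the objects belonging to $g_s$, and put

$$h=\partial_sg_s|_{s=0},\qquad \dot K=\partial_sK_s|_{s=0}.$$

Let $N_\pm$ be open sets that are causally convex and contain Cauchy surfaces for these metrics, with

$$N_\pm\cap J^\mp(L)=\emptyset . \tag{2}$$

The sets $J^\pm$ always refer to $g$. This includes the geometric setting of [BFV, §4.1].

The inclusion of $N=N_\pm$ into $M$ acts on the labels of Weyl generators by $E_Nf\mapsto Ef$. This map is bijective; that is the time-slice property [Di], on which the definition of $\beta_g$ rests. Its inverse is restriction to $N$, because $(Ef)|_N=E_Nf$ by uniqueness of Green operators. The same holds for each $g_s$.

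By definition, $\beta_{g_s}$ is the composite of the resulting isomorphisms along

$$(M,g)\leftarrow N_+\to(M,g_s)\leftarrow N_-\to(M,g).$$

So $\beta_{g_s}\mathsf W(\varphi)=\mathsf W(F_s\varphi)$, where

- $\varphi_s$ is the $K_s$-solution equal to $\varphi$ on $N_+$;
- $F_s\varphi$ is the $K$-solution equal to $\varphi_s$ on $N_-$.

### The stress tensor

For a test function $v$, the action is

$$S_g[v]=\tfrac12\int\big(\nabla^\mu v\nabla_\mu v-(m^2+\xi R)v^2\big)=-\tfrac12\int vKv .$$

The classical stress tensor is the symmetric bilinear differential expression $\tau^{\mu\nu}=\tau^{\nu\mu}$ defined by

$$\frac d{ds}\Big|_{0}S_{g_s}[v]=-\frac12\int h_{\mu\nu}\,\tau^{\mu\nu}(v,v). \tag{3}$$

This is the convention $\tau_{\mu\nu}=2|g|^{-1/2}\,\delta S/\delta g^{\mu\nu}$ of [BFV].

The renormalized tensor is defined by point splitting. For $\eta,\zeta\in\mathcal V$,

$$
\langle\eta,T^{\mu\nu}\zeta\rangle=D^{\mu\nu}\big(\langle\eta,\Phi(x)\Phi(y)\zeta\rangle-\langle\eta,\zeta\rangle H(x,y)\big)+\langle\eta,\zeta\rangle\,c^{\mu\nu}. \tag{4}
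$$

The linear map $D^{\mu\nu}$ applies a differential operator and then sets $y=x$. It satisfies $D^{\mu\nu}(v\otimes v)=\tau^{\mu\nu}(v,v)$ for solutions $v$. In the generally covariant prescription, $H$ is the Hadamard parametrix and $c^{\mu\nu}$ is a local curvature term; see [Mo]. Their form will not matter.

Since $W(\varphi)\mathcal V=\mathcal V$, the commutator is defined as a form by

$$\langle\theta',[T,W]\theta\rangle=\langle\theta',TW\theta\rangle-\langle W^*\theta',T\theta\rangle .$$

**Theorem.** *Let $\varphi\in\mathcal R$ and $\theta,\theta'\in\mathcal V$. The tensor field $\langle\theta',[T^{\mu\nu}(x),W(\varphi)]\theta\rangle$ is smooth. For every family $g_s$ as above, the following derivative exists and*

$$
\frac d{ds}\Big|_{0}\big\langle\theta',\pi\big(\beta_{g_s}\mathsf W(\varphi)\big)\theta\big\rangle
=-\frac i2\int h_{\mu\nu}\,\big\langle\theta',[T^{\mu\nu},W(\varphi)]\theta\big\rangle . \tag{5}
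$$

By the definition of the functional derivative in [BFV, §4.1], this is exactly (1).

## 3. Proof

We first prove one classical lemma and one quantum lemma.

**Lemma 1.** *We have $F_s\varphi=\varphi+sEf_s$, where $f_s\to f_0:=\dot K\varphi$ in $C_0^\infty(M)$ as $s\to0$.*

*Proof.* For $s>0$ put $f_s=s^{-1}(K_s-K)\varphi_s$. This function is supported in $L$, and $K\varphi_s=-sf_s$. Hence $\varphi_s+sG^\mp f_s$ is a $K$-solution. By (2) it equals $\varphi_s$ on $N_\pm$. Uniqueness in (A) gives

$$\varphi=\varphi_s+sG^-f_s,\qquad F_s\varphi=\varphi_s+sG^+f_s . \tag{6}$$

Subtracting gives the formula.

For the convergence, it suffices to show that $v_s=\varphi_s-\varphi$ tends to zero with all derivatives, uniformly on $L$. By (6) and the field equations,

$$\operatorname{supp}v_s\subset J^-(L),\qquad K_sv_s=(K-K_s)\varphi .$$

We apply the energy method. Take $t$ as in (B), with $t>1$ on $L$, and let $Z$ be the compact set $J^-(L)\cap\{t\ge0\}$. For small $s$, the covector $dt$ is uniformly $g_s$-timelike on $Z$. Fix finitely many vector fields that span the tangent space at each point of $Z$. Write $X^\alpha$ for their products, and put $|y|_k^2=\sum_{|\alpha|\le k}(X^\alpha y)^2$.

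In the rest of this proof, $\nabla$, $\Box$ and indices refer to $g_s$, and constants are independent of small $s$. For a real function $y$ put

$$Q^{\mu\nu}=\nabla^\mu y\,\nabla^\nu y-\tfrac12g_s^{\mu\nu}\big(\nabla^\lambda y\,\nabla_\lambda y-y^2\big),\qquad P^\mu[y]=Q^{\mu\nu}\nabla_\nu t .$$

Then $\nabla_\mu Q^{\mu\nu}=(\Box y+y)\nabla^\nu y$. In an orthonormal frame with $e_0$ parallel to $\nabla t$,

$$dt(P[y])=\tfrac12(\nabla^\lambda t\,\nabla_\lambda t)\Big(y^2+\sum_a(e_ay)^2\Big).$$

So on $Z$ we have $dt(P[y])\ge c|y|_1^2$ and $|\operatorname{div}P[y]|\le C\big(|y|_1^2+(K_sy)^2\big)$, with $c>0$.

Fix $k$ and let $P=\sum_{|\alpha|\le k}P[X^\alpha v_s]$. In

$$K_sX^\alpha v_s=X^\alpha(K-K_s)\varphi+[K_s,X^\alpha]v_s ,$$

the first term is $O(s)$. The commutator has order at most $k+1$ and uniformly bounded coefficients. Thus on $Z$, with new constants,

$$dt(P)\ge c\,|v_s|_{k+1}^2,\qquad |\operatorname{div}P|\le C\big(|v_s|_{k+1}^2+s^2\big).$$

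Let $\rho(t)=\chi(t)e^{\kappa t}$ with $\kappa=(C+1)/c$, where $\chi$ is smooth and nondecreasing, equals $0$ for $t\le0$, and equals $1$ for $t\ge1$. Then $\rho'\ge\kappa\rho$, and $\rho P$ is supported in $Z$. Therefore

$$0=\int_Z\operatorname{div}(\rho P)\,d\mu_s\ \ge\ \int_Z\rho\,\big(|v_s|_{k+1}^2-Cs^2\big)\,d\mu_s .$$

On the open set $\{t>1\}\supset L$ we have $\rho\ge1$, and $v_s$ vanishes there outside $Z$. So $v_s=O(s)$ in $H^{k+1}$ on a fixed neighbourhood of $L$. Since $k$ is arbitrary, Sobolev's inequality finishes the proof. ∎

**Lemma 2.** *For $\eta,\zeta\in\mathcal V$ there is a smooth complex solution $u$ of $Ku=0$ with $\langle\eta,\Phi(f)\zeta\rangle=\int uf$. If $f_s\to f_0$ in $C_0^\infty(M)$, then*

$$\langle\eta,W(sEf_s)\zeta\rangle=\langle\eta,\zeta\rangle+is\int uf_0+o(s). \tag{7}$$

*Proof.* By linearity we may assume that

$$\langle\eta,W(Ef)\zeta\rangle=\langle\Omega,A_1\cdots A_l\,W(Ef)\,A_{l+1}\cdots A_n\Omega\rangle,$$

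where each $A_k$ is $W(Ea_k)$ or $\Phi(a_k)$ for a test function $a_k$.

Replace every $A_k$ by $W(r_kEa_k)$. Use the Weyl relations, the quasifree property, and $w(f,f')-w(f',f)=i\sigma(Ef,Ef')$. The expectation value becomes

$$\exp\Big(-\tfrac12w(f,f)-\sum_kr_k\int u_kf-q(r)\Big).$$

Here $q$ is a quadratic polynomial independent of $f$. The function $u_k$ is $w(a_k,\cdot)$ for $k\le l$ and $w(\cdot,a_k)$ for $k>l$, so it is smooth by (C).

Now restore the factors $A_k$ one at a time, by setting $r_k=1$ or by applying $-i\partial_{r_k}$ at $r_k=0$. Stone's theorem justifies each derivative, because the factor stands between two vectors of $\mathcal V$. We obtain

$$\langle\eta,W(Ef)\zeta\rangle=e^{-w(f,f)/2}\;p\Big(\int u_1f,\dots,\int u_nf\Big), \tag{8}$$

with $p$ an entire function independent of $f$.

Put $f=sf_s$. Then $w(f,f)=O(s^2)$, and the chain rule gives (7) with $iu=\sum_k\partial_kp(0)\,u_k$. Taking $f_s$ constant shows that $\int uf=\langle\eta,\Phi(f)\zeta\rangle$. Finally, $EKf=0$ gives $\int uKf=0$ for all $f$, so $Ku=0$. ∎

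**Proof of the theorem.** Let $U=W(\varphi/2)$ and

$$u(x)=\langle U^*\theta',\Phi(x)\,U\theta\rangle .$$

By Lemma 2, $u$ is a smooth solution. We evaluate both sides of (5) in terms of $u$.

*The left side.* The Weyl relations give $W(\varphi+\psi)=UW(\psi)U$, since the two phases cancel. By Lemmas 1 and 2,

$$\frac d{ds}\Big|_0\langle\theta',W(F_s\varphi)\theta\rangle=\frac d{ds}\Big|_0\langle U^*\theta',W(sEf_s)\,U\theta\rangle=i\int u\,\dot K\varphi . \tag{9}$$

*The right side.* The Weyl relations also give $W(\psi)^*W(rEf)W(\psi)=e^{-ir\int f\psi}\,W(rEf)$. Differentiating at $r=0$, we get

$$U^*\Phi U=\Phi-\tfrac12\varphi,\qquad U\Phi U^*=\Phi+\tfrac12\varphi$$

on $\mathcal V$. Insert these into the identity $[A,U^2]=U(U^*AU-UAU^*)U$. After smearing in $x$ and $y$, this yields

$$[\Phi(x)\Phi(y),W(\varphi)]=-U\big(\Phi(x)\varphi(y)+\varphi(x)\Phi(y)\big)U .$$

The matrix element between $\theta'$ and $\theta$ is the smooth function $-(u\otimes\varphi+\varphi\otimes u)$. The scalar terms $H$ and $c^{\mu\nu}$ in (4) cancel in the commutator. Applying $D^{\mu\nu}$ and polarizing therefore gives

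$$\langle\theta',[T^{\mu\nu},W(\varphi)]\theta\rangle=-2\,\tau^{\mu\nu}(u,\varphi), \tag{10}$$

which is smooth.

*Comparison.* The operator $K_s$ is symmetric with respect to $d\mu_s$. So the polarized form of definition (3) is

$$\int h_{\mu\nu}\,\tau^{\mu\nu}(v,v')=\frac d{ds}\Big|_0\int_L v\,K_sv'\,d\mu_s .$$

Both sides are bilinear and depend only on $v$ and $v'$ near $L$. The identity therefore holds for all smooth complex $v,v'$. Take $v=u$ and $v'=\varphi$. Since $K\varphi=0$, the variation of $d\mu_s$ contributes nothing, and

$$\int h_{\mu\nu}\,\tau^{\mu\nu}(u,\varphi)=\int u\,\dot K\varphi . \tag{11}$$

Equations (9), (10) and (11) give (5). ∎

## 4. Remarks

**The sign.** In [BFV, §4.2], the operator called $E^{\rm adv}$ is the one with support in the future. Their propagator $E^{\rm adv}-E^{\rm ret}$ is thus our $E$. With the other common convention, $E=G^--G^+$, Lemma 1 reads $F_s\varphi=\varphi-sEf_s$, and the factor in (5) becomes $+i/2$.

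**The form (4) is well defined.** The statement of the theorem presupposes this, and (8) also proves it. Apply (8) to $W(rEf)W(r'Ef')$ and differentiate at $r=r'=0$. This gives

$$\langle\eta,\Phi(x)\Phi(y)\zeta\rangle=\langle\eta,\zeta\rangle\,w(x,y)-\sum_{j,k}\partial_j\partial_kp(0)\,u_j(x)u_k(y).$$

The sum is smooth, and $D^{\mu\nu}(w-H)$ exists by the definition of a Hadamard state.

**Scope.** The assumptions in [BFV] that $M$ has dimension four, that it is covered by one chart, and that $m^2,\xi\ge0$ were not used.
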